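# Almost Auerbach bases: a short proof of the summability criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Randrianantoanina, Wojciechowski and Zatitskii proved that every normalized $(1+\varepsilon_n)$-bounded Markushevich basis of $\ell_2$ is a Riesz basis if and only if $\sum\varepsilon_n<\infty$. When $n\varepsilon_n\to\infty$, they also constructed such a basis that is not a Schauder basis in any order. Tselishchev weakened this hypothesis to $\sum\varepsilon_n=\infty$. We prove the whole sharp dichotomy in about a page. One half follows from a single identity and the Cauchy–Schwarz inequality. The other uses the unit vectors of one explicit sequence space. We also give a short direct proof of the extension to Banach spaces.

## 1. The theorem and its history

Scalars are real or complex. A *Markushevich basis* (M-basis) of a Banach space $X$ is a biorthogonal system $(x_n,x_n^*)_{n\ge1}$ such that the $x_n$ span a dense subspace and the $x_n^*$ separate points. It is *normalized* if $\|x_n\|=1$ for all $n$, and *$(1+\varepsilon_n)$-bounded* if $\|x_n\|\|x_n^*\|\le1+\varepsilon_n$ for all $n$. A *Riesz basis* of $\ell_2$ is the image of an orthonormal basis under a bounded invertible operator.

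**Theorem 1.** *Let $\varepsilon_n\ge0$.*

**(a)** *If $\sum\varepsilon_n<\infty$, then every normalized $(1+\varepsilon_n)$-bounded M-basis of $\ell_2$ is a Riesz basis.*

**(b)** *If $\sum\varepsilon_n=\infty$, then $\ell_2$ has a normalized $(1+\varepsilon_n)$-bounded M-basis no permutation of which is a Schauder basis.*

A sequence equivalent to a Schauder basis is a Schauder basis of its closed span. Hence no permutation of the system in (b) is equivalent to a Schauder basis, and in particular none is equivalent to an orthonormal basis. Theorem 1 therefore contains all three theorems of Randrianantoanina, Wojciechowski and Zatitskii [RWZ, Theorems 1.1–1.3].

### Previous proofs

**Part (a)** is [RWZ, Theorem 1.1]. That proof passes to finite sections, diagonalizes their Gram matrices, and bounds the eigenvalues using the traces of each matrix and its inverse.

Part (a) also follows from Krein's theory of Bari bases [K]. A complete sequence of unit vectors that is quadratically close to its biorthogonal sequence is a basis quadratically close to an orthonormal one [GK, Theorem VI.3.2]. We quote this criterion from Lunyov and Malamud [LM, Section 8], who also express it through products of norms. We do not use the criterion, but we take from it the idea of comparing the two sequences.

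**Part (b)** is proved in [RWZ, Theorem 1.3] under the stronger hypothesis $n\varepsilon_n\to\infty$. Under $\sum\varepsilon_n=\infty$, [RWZ, Theorem 1.2] concludes only that the system is not a Riesz basis.

The sharp statement is due to Tselishchev, whose [T, Theorem 1] gives the simplest earlier proof that we know. He reduces to monotone $\varepsilon_n$ and defines an auxiliary sequence by a nonlinear recursion. He shows that its even and odd parts both have divergent sums, and builds two interlaced triangular systems from it. He then checks completeness, biorthogonality and the norm bounds, and shows that the resulting M-basis is not strong. (*Strong* means that $x\in\overline{\operatorname{span}}\{x_n^*(x)x_n\}$ for every $x$.) A second, longer argument gives a finite-dimensional version and a strong example for (b) [T, Theorem 2 and Corollary 2].

### What is new

The statements are known, and our contribution is the proofs.

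* In (a), both Riesz inequalities come at once from identity (1) below. No Gram matrix, trace or spectral theorem is needed.
* In (b), we keep two ideas from [RWZ]: a rank-one perturbation in the direction $(\sqrt{\varepsilon_n})$ on each finite block, and cutting a block in half. We make two changes. First, we perturb the norm and keep the unit vectors, so the M-basis property and the norm bounds need no calculation. Second, we test on the coefficients $\pm\sqrt{\varepsilon_n}$ in place of $\pm1$. This reduces the estimate to one line and removes the hypothesis $n\varepsilon_n\to\infty$. The monotone rearrangement, recursion and triangular systems of [T] are not needed.

The proof of (b) also gives [T, Theorem 2 and Corollary 2]. It does not give Tselishchev's non-strong example, which is a separate result not asserted in [RWZ].

Sections 2 and 3 contain the complete proof of Theorem 1. Section 4 is a supplement on general Banach spaces.

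## 2. Proof of Theorem 1(a)

Write $x_n^*=\langle\,\cdot\,,y_n\rangle$. Since $\|x_n\|=1=\langle x_n,y_n\rangle$,
$$
D^2:=\sum_n\|y_n-x_n\|^2=\sum_n\big(\|y_n\|^2-1\big)\le\sum_n(2\varepsilon_n+\varepsilon_n^2)<\infty .
$$
Let $x=\sum a_nx_n$ be a nonzero finite sum, and put $|a|=(\sum|a_n|^2)^{1/2}$. By biorthogonality,
$$
|a|^2-\|x\|^2=\Big\langle x,\ \sum_n a_n(y_n-x_n)\Big\rangle. \tag{1}
$$
By Cauchy–Schwarz, the right side has modulus at most $\|x\|\sum|a_n|\,\|y_n-x_n\|\le D|a|\,\|x\|$. Thus $t=\|x\|/|a|$ satisfies $|t-t^{-1}|\le D$. The smaller of $t$ and $t^{-1}$ is at most $1$, so the larger is at most $1+D$. That is,
$$
(1+D)^{-1}|a|\le\Big\|\sum_n a_nx_n\Big\|\le(1+D)|a| .
$$
The $x_n$ span a dense subspace, so $a\mapsto\sum a_nx_n$ extends to an isomorphism of $\ell_2$ onto $\ell_2$. ∎

## 3. Proof of Theorem 1(b)

Replacing $\varepsilon_n$ by $\min(\varepsilon_n,1)$ keeps the series divergent, so assume $\varepsilon_n\le1$. Write $m(A)=\sum_{n\in A}\varepsilon_n$. Partition $\mathbb N$ into finite intervals $I_k$ with $s_k:=m(I_k)\to\infty$. Let $H$ be the space of scalar sequences $a$ with
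$$
\|a\|^2:=\sum_n|a_n|^2+\sum_k\Big|\sum_{n\in I_k}\sqrt{\varepsilon_n}\,a_n\Big|^2<\infty .
$$
This is an orthogonal sum of finite-dimensional Hilbert spaces, one for each $I_k$. Hence $H$ is isometric to $\ell_2$, and the coordinate vectors $x_n$ and coordinate functionals $x_n^*(a)=a_n$ form an M-basis. From the definition of the norm,
$$
\|x_n\|=\sqrt{1+\varepsilon_n},\qquad\|x_n^*\|\le1,
$$
so this M-basis is $(1+\varepsilon_n)$-bounded.

Now enumerate $\mathbb N$ in any order. In that order, cut $I_k$ into an initial part $A$ and a final part $B$ with $|m(A)-m(B)|\le1$. Such a cut exists because, as the cut moves, $m(A)-m(B)$ goes from $-s_k$ to $s_k$ in steps of at most $2$. Put
$$
u=\sum_{n\in A}\sqrt{\varepsilon_n}\,x_n,\qquad v=\sum_{n\in B}\sqrt{\varepsilon_n}\,x_n .
$$
Then $u$ is a partial sum of the expansion of $u-v$ in the chosen order, and
$$
\|u\|\ge m(A)\ge\frac{s_k-1}{2},\qquad
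\|u-v\|^2=s_k+\big(m(A)-m(B)\big)^2\le s_k+1. \tag{2}
$$
Since $s_k\to\infty$, the partial sum projections are not uniformly bounded. So the system is not a Schauder basis in this order. Normalizing the $x_n$ changes neither these projections nor the products $\|x_n\|\|x_n^*\|$. ∎

**Remarks.**

1. The proof of (a) recovers the constant of [RWZ]. Squaring $|t-t^{-1}|\le D$ gives $t^2+t^{-2}\le2+D^2$. So the isomorphism $T:a\mapsto\sum a_nx_n$ satisfies $\|T\|\|T^{-1}\|\le2+D^2$. This is at most $2+3\sum\varepsilon_n$ when all $\varepsilon_n\le1$.

2. The M-basis in (b) is strong, since every $a\in H$ is the limit of its restrictions to $I_1\cup\dots\cup I_k$. This gives [T, Corollary 2].

3. The *basis constant* of an ordered system is the supremum of the norms of the partial sum projections on its span. By (2), a single block $I$ with $m(I)=s$ has basis constant at least $(s-1)/(2\sqrt{s+1})$ in every order. This gives [T, Theorem 2].

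## 4. Supplement: arbitrary Banach spaces

**Theorem 2.** *Let $\varepsilon_n\ge0$ and $\sum\varepsilon_n^2=\infty$. Then every infinite-dimensional separable Banach space $X$ has a $(1+\varepsilon_n)$-bounded M-basis no permutation of which is a Schauder basis.*

The existence of a $(1+\varepsilon_n)$-bounded M-basis is due to Vershynin [V], who refined a theorem of Pełczyński [P] and Plichko. Theorem 2 is [RWZ, Corollary 1.4] when also $n\varepsilon_n\to\infty$, and [T, Corollary 1] in general. Both papers insert badly conditioned Hilbert space blocks into Vershynin's construction.

The proof below does not assume Vershynin's theorem. It needs no separate bad blocks, because the vectors that make the span dense already force large basis constants. We use three classical facts.

* **Dvoretzky's theorem** [Dv]. An infinite-dimensional Banach space has subspaces of every finite dimension that carry an inner-product norm $|\cdot|$ with $\|e\|\le|e|\le2\|e\|$.
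* **The Krein–Krasnoselskii–Milman lemma** [LT, Lemma 2.c.8]. If $E,F$ are subspaces of a normed space and $\dim F<\dim E<\infty$, then some $e\in E$ has $\|e\|=\operatorname{dist}(e,F)=1$.
* **Helly's lemma** [M, Section 1.9]. Given $x^{**}\in X^{**}$, a finite-dimensional subspace $V\subset X^*$ and $\gamma>0$, some $x\in X$ agrees with $x^{**}$ on $V$ and has $\|x\|\le\|x^{**}\|+\gamma$.

The inductive selection in the next proof is Day's [Da]. Combining it with Dvoretzky's theorem and adding small multiples of a target vector goes back to Davis and Johnson [DJ].

Put $c_n=\min(\varepsilon_n,1)/3$ and $\mu(A)=\sum_{n\in A}c_n^2$. Then $\sum c_n^2=\infty$ and $(1+c_n)^2\le1+\varepsilon_n$.

**Lemma.** *Let $Y$ be an infinite-dimensional Banach space. Let $(x_j,x_j^*)_{j\in J}$ be a biorthogonal system in $Y\times Y^*$, with $J\subset\mathbb N$ finite, and let $w\in Y$ and $k\ge1$. For every finite $I\subset\mathbb N\setminus J$ with $\mu(I)$ sufficiently large, the system extends to a biorthogonal system indexed by $J\cup I$ such that:*

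**(i)** *$\|x_n\|\le1+c_n$ and $\|x_n^*\|=1$ for $n\in I$;*

**(ii)** *$\operatorname{dist}\big(w,\operatorname{span}\{x_n:n\in J\cup I\}\big)\le1/k$;*

**(iii)** *$(x_n)_{n\in I}$ has basis constant at least $k$ in every order.*

*Proof.* Write
$$
w=\sum_{j\in J}x_j^*(w)x_j+\lambda h,
$$
where $\|h\|=1$ and $x_j^*(h)=0$ for $j\in J$. If $\lambda=0$, take any such $h$. Neither $\lambda$ nor $h$ depends on $I$. Take a subspace $E\subset Y$ as in Dvoretzky's theorem with $\dim E>3(\#J+\#I)$.

We choose $e_n\in E$ and $x_n^*\in Y^*$ successively for $n\in I$. Suppose that $r<\#I$ pairs have been chosen. Let $E_n$ consist of the vectors of $E$ that are orthogonal to the earlier $e_i$ and are annihilated by all earlier functionals, including those indexed by $J$. Let $F_n$ be the span of $h$, the $x_j$ with $j\in J$, and the earlier $e_i$. Then
$$
\dim E_n\ge\dim E-\#J-2r>1+\#J+r\ge\dim F_n .
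$$
So some $e_n\in E_n$ has $\|e_n\|=\operatorname{dist}(e_n,F_n)=1$. By Hahn–Banach, there is $x_n^*$ vanishing on $F_n$ with $\|x_n^*\|=x_n^*(e_n)=1$.

Set
$$
x_n=e_n+c_nh\qquad(n\in I).
$$
All the functionals vanish on $h$, so the extended system is biorthogonal, and (i) holds.

For $A\subset I$ with $\mu(A)>0$, put $h_A=\mu(A)^{-1}\sum_{n\in A}c_nx_n$. The $e_n$ are orthogonal and $|e_n|\le2$, so
$$
\|h_A-h\|=\frac1{\mu(A)}\Big\|\sum_{n\in A}c_ne_n\Big\|\le\frac2{\sqrt{\mu(A)}} . \tag{3}
$$
Taking $A=I$ gives (ii) as soon as $2|\lambda|/\sqrt{\mu(I)}\le1/k$.

Given any order on $I$, cut it as in Section 3 into an initial part $A$ and a final part $B$ with $\mu(A),\mu(B)\ge(\mu(I)-1)/2$. If $\mu(I)\ge128k^2+1$, then by (3) both $h_A$ and $h_B$ lie within $1/(4k)$ of $h$. Hence $\|h_A\|\ge1/2$ and $\|h_A-h_B\|\le1/(2k)$. Since $h_A$ is a partial sum of the expansion of $h_A-h_B$, (iii) follows. ∎

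*Proof of Theorem 2.* Choose a dense sequence $(w_k)$ in $X$ and a sequence $(w_k^*)$ in $X^*$ that separates points, with every term of each repeated infinitely often. Start with the empty system. For $k=1,2,\dots$, perform two steps.

1. Apply the lemma in $Y=X$ with $w=w_k$. Take for $I$ a sufficiently long nonempty initial segment of the unused indices.

2. Regard the current system as $(x_j^*,x_j)_{j\in J}\subset X^*\times X^{**}$, and apply the lemma in $Y=X^*$ with $w=w_k^*$. Choose $I$ among the unused indices with $c_n>0$. This gives new pairs $(x_n^*,x_n^{**})$ with $\|x_n^*\|\le1+c_n$ and $\|x_n^{**}\|=1$. By Helly's lemma, replace each $x_n^{**}$ by a vector $x_n\in X$ of norm at most $1+c_n$ that has the same values on all $x_j^*$, $j\in J\cup I$.

Step 1 ensures that every index is eventually used. The result is a biorthogonal system with $\|x_n\|\|x_n^*\|\le(1+c_n)^2\le1+\varepsilon_n$. By (ii), the closed span of the $x_n$ contains every $w_k$, and the closed span of the $x_n^*$ contains every $w_k^*$. So the system is an M-basis. By (iii) in step 1, its partial sum projections are unbounded in every order. ∎
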